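\documentclass[twocolumn,amssymb,nobibnotes,aps,prx]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\Pur}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Sharp Limits on the Quantum Coherence of Primordial Massive Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how pure a primordial massive particle can remain while it scatters the cosmic photon bath gravitationally, including the spreading of its wavefunction and the expansion of the universe. Within the Born--Markov description we find the smallest final purity over all pure initial states exactly, and the largest up to an explicit small error. In a radiation dominated universe the largest late-time purity is $[1+(4/\pi)f\ell\,T_i/T_H]^{-3}$. Here $T_i$ is the temperature at formation, $T_H$ is the Hawking temperature of a black hole of the same mass, $f$ is the photon share of the radiation and $\ell$ is a Coulomb logarithm. For formation at recombination, photons leave the best states 99\% pure up to $4\times10^{16}$~kg, nine orders of magnitude above the existing limit of $10^7$~kg. That limit was stated for all initial states, and we show that it fails in this form. We also solve the problem for a cold gas, and estimate that baryons already reduce the purity of every state of a $10^5$~kg particle to about $0.1$ or less. We then derive consequences for interference, bound states and entanglement.
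\end{abstract}
\maketitle

A mass in a superposition of positions should carry a superposition of gravitational fields, and laboratory tests of this expectation have been proposed \cite{Bose,Marletto}. Relics of the early universe that interact only through gravity may hold such states without any shielding. Their usefulness depends on how heavy a relic can be and still reach the present in a nearly pure state.

Neppoleon, Iyer, Vedral and Wang \cite{NIVW} posed this question for a particle of mass $M$ in a photon bath of temperature $T$. They obtained a bound $\Gamma_0\propto G^2M^2T^3$ on the rate of purity loss, stated for every initial state, and inferred that masses up to $10^7$~kg stay coherent. Other work computes the decay of interference between two prescribed branches. This has been done for dark matter overdensities \cite{AH1,AH2} and for a black hole at its own Hawking temperature \cite{AAZ}. Kunjummen, Carney and Taylor showed that the free fall of the apparatus removes the infrared divergence of the Newtonian interaction \cite{KCT}. Most recently, Takeda, Tomizuka and Tanaka found that the decoherence of two static branches in a dilute gas builds up logarithmically with distance \cite{TTT}. A rate for prescribed branches cannot fix a mass limit, because it vanishes with their separation. A limit exists only because narrow packets spread, and finding it requires an optimization of the full dynamics over all states.

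Here we carry out that optimization for an arbitrary expansion history. The search for the least disturbed states is the predictability sieve of Ref.~\cite{ZHP}, and for Gaussian noise the optimum is known \cite{GLMSY}. Gravitational kicks, however, have a power-law distribution that spans many decades. The new step is an inequality that compares them with Gaussian noise uniformly over all states, however widely spread. It leads to closed-form mass limits that are both necessary and sufficient.

\textit{Kicks from the Photon Bath} --- We set $\hbar=c=k_B=1$ and $M_P=G^{-1/2}$. The background is a flat homogeneous universe with scale factor $a$ and Hubble rate $H$. A slow point mass at $\bv x$ couples to the photon energy density $\hat\varrho$ through
\begin{equation}\label{eq:Hint}
\hat H_{\rm int}=2\!\int\!\dd^3r\,\phi(|\bv r-\bv x|)\,\hat\varrho(\bv r),\quad
\phi(r)=-\frac{GM}{r}\ee^{-r/L}.
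\end{equation}
The screening length $L\propto a$ is the regulator of Ref.~\cite{NIVW}, kept finite. For packets smaller than $L$, it amounts to measuring position from a freely falling frame of size $L$ (Appendix~\ref{app:rates}).

We assume weak scattering, $GMT\ll1$, and negligible recoil, $M\gg T$. We also assume $T^{-1}\ll L\ll H^{-1}$, with photons streaming freely over the distance $L$, so that the bath has a short memory. The density matrix then obeys the standard equation of collisional decoherence \cite{GF,HS},
\begin{align}\label{eq:master}
\dot\rho={}&-\ii\Big[\frac{\bv P^2}{2Ma^2},\rho\Big]\nonumber\\
&+\int\frac{\dd^3q}{4\pi q^2}\,\Gamma(q)\big(\ee^{\ii a\bv q\cdot\bv X}\rho\,\ee^{-\ii a\bv q\cdot\bv X}-\rho\big).
\end{align}
Here $\bv X$ and $\bv P$ are the comoving position and its conjugate momentum, and $\Gamma(q)\dd q$ is the rate of kicks of physical size $q$. Our results are statements about Eq.~\eqref{eq:master}. Appendix~\ref{app:rates} gives
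\begin{align}
\Gamma(q)&=\frac{32G^2M^2}{\pi}\frac{q\,J(q)}{(q^2+L^{-2})^2},\label{eq:Gamma}\\
J(q)&=\int_{q/2}^\infty\dd p\,\Big(p^2-\frac{q^2}{4}\Big)^2n_p(1+n_p),\nonumber
\end{align}
where $n_p=(\ee^{p/T}-1)^{-1}$. With $\varrho=\pi^2T^4/15$, the total rate and the momentum variance gained per axis per unit time are
\begin{align}
\int\Gamma\,\dd q&=64\pi G^2M^2\varrho TL^2,\label{eq:total}\\
D:=\frac13\int q^2\Gamma\,\dd q&=\frac{128\pi}{3}G^2M^2\varrho T\,\ell,\label{eq:D}
\end{align}
where $\ell=\ln(LT)+0.886$ is constant in time.

Equation~\eqref{eq:Gamma} differs from the rate in Ref.~\cite{NIVW}, where a Fourier mode of $\hat\varrho$ is represented by the occupation number of a single photon mode. A density wave in fact moves a photon from $\bv p$ to $\bv p+\bv q$, and photons of every energy $p>q/2$ take part. This produces the Rutherford enhancement $\Gamma\propto q^{-3}$. The scaling $G^2M^2T^3$ is that of the large-angle deflections alone.

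\textit{The Best and Worst States} --- Let the particle evolve from $t_i$ to $t$, and define
\begin{align}
\tau(t')&=\int_{t_i}^{t'}\frac{\dd t''}{Ma^2}, &
A_n&=\int_{t_i}^t\dd t'\,a^2D\,\tau^n,\nonumber\\
\N&=\int_{t_i}^t\dd t'\!\int\Gamma\,\dd q, &
\nu&=\sqrt{A_0A_2-A_1^2}.\label{eq:defs}
\end{align}
Thus $\N$ is the mean number of kicks, and $\nu$ is the phase-space area per axis over which they scatter the particle. Let $\Pur_{\min}$ and $\Pur_{\max}$ be the infimum and supremum of $\tr\rho(t)^2$ over pure initial states. In Appendix~\ref{app:proof} we prove that, for any $a(t)$ and any isotropic kick rate,
\begin{gather}
\Pur_{\min}=\ee^{-2\N},\label{eq:min}\\
0\le\Pur_{\max}-\frac{1}{(1+2\nu)^3}\le\min(\varepsilon,6\nu).\label{eq:max}
\end{gather}
The upper bound also covers mixed initial states. The error $\varepsilon$, defined in Eq.~\eqref{eq:eps}, is a ratio of moments of the kicks and does not depend on the state. Further kicks, from other species or longer wavelengths, can only lower the purity, so the upper bound remains valid when they are added.

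The purity $(1+2\nu)^{-3}$ is reached by a Gaussian packet that comes to a focus at $\tau=A_1/A_0$. No fine tuning is needed when $\nu\ll1$. A real Gaussian of initial variance $x_0^2$ per axis ends with purity at least
\begin{equation}\label{eq:gauss}
\big(1+4A_0x_0^2+A_2/x_0^2+4\nu^2\big)^{-3/2},
\end{equation}
and at most this value plus $\varepsilon$. Wide packets are resolved by the bath at once, and narrow ones after they spread.

\textit{Mass Limits} --- Consider a radiation dominated universe in which photons carry a fixed fraction $f$ of the energy. The integrals \eqref{eq:defs} converge as $t\to\infty$, and Appendix~\ref{app:cosmo} gives $\nu=16f\ell\,GMT_i$. In terms of $T_H=1/8\pi GM$, we obtain our main result,
\begin{equation}\label{eq:law}
\Pur_{\max}(\infty)=\Big(1+\frac4\pi f\ell\,\frac{T_i}{T_H}\Big)^{-3}+\delta,
\end{equation}
where $0\le\delta\le33\,(T_i/M_P)^{1/3}$ uniformly in $M$. At $T_i=1$~eV this error is below $2\times10^{-8}$. A relic can therefore stay nearly pure if and only if $f\ell\,T_i\ll T_H$. The Hawking temperature enters only as a measure of the mass, and the particle need not be a black hole. The best state has physical width $(MH_i)^{-1/2}$ at formation.

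The approximations are consistent at the threshold $\nu\sim1$, where $GMT_i\sim1/16f\ell\ll1$. The neglected friction rate is $D/2MT$, which changes the momentum by a fraction of order $\nu H_i/T_i$. For a body of radius $R\gg1/T$, the form factor replaces $\ell$ by $\ln(L/R)+O(1)$.

Primordial black holes form with $GMT\gg1$, outside the regime of Eq.~\eqref{eq:Gamma}. Since the upper bound holds for every state, however, we may start the clock when $GMT$ has fallen to $0.01$. If this happens deep in the radiation era, then $\nu=0.16f\ell$. For $f\ell=20$ the late-time purity is below $3\times10^{-3}$, whatever the earlier history.

When matter is included in the expansion,
\begin{equation}\label{eq:nuF}
\nu=16f\ell\,GMT_i\,F(a_i/a_{\rm eq}),
\end{equation}
where $f$ is now the photon share of the radiation and $F$ is the elementary function \eqref{eq:F}, with $F(0)=1$. To compare with Ref.~\cite{NIVW}, take formation at recombination, with $T_i=3000$~K, $a_i/a_{\rm eq}=3.1$ and $f=0.6$. We set $a_i=1$ and $L_i=0.01/H_i=6\times10^{19}$~m. Then $\ell=60.5$, $F=0.072$, and
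\begin{equation}\label{eq:numbers}
\nu=4.1\times10^{-20}\,\frac{M}{\rm kg},\qquad
A_0^{-1/2}=0.15\,{\rm m}\,\frac{\rm kg}{M}.
\end{equation}
Equations~\eqref{eq:total} and \eqref{eq:D} give $\N=3A_0L_i^2/2\ell$. Photons therefore leave a purity of at least 99\%
\begin{equation}\label{eq:masses}
\begin{aligned}
&\text{for some state if and only if }M\lesssim4\times10^{16}\,{\rm kg},\\
&\text{for every state if and only if }M\lesssim10^{-21}\,{\rm kg}.
\end{aligned}
\end{equation}
At the first threshold $\varepsilon<10^{-22}$, and this threshold depends on $L$ only through $\ell$. The second scales as $1/L$, so no state-independent bound on the rate survives as $L\to\infty$.

The failure of the bound $\Gamma_0$ does not require states of cosmological size. For two branches at comoving separation $T_i^{-1}\ll d\ll L_i$, Eq.~\eqref{eq:E} suppresses interference by $\ee^{-E}$, with
\begin{equation}
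E=\frac{A_0d^2}{2\ell}\big[\ln(L_i/d)+O(1)\big].
\end{equation}
For $M=1$~kg and $d=1$~m this gives $E\approx18$. The rate $\Gamma_0$ of Ref.~\cite{NIVW}, integrated over the same history, would allow a purity loss of only $5\times10^{-16}$.

\textit{Decoherence by a Cold Gas} --- Equations~\eqref{eq:min} and \eqref{eq:max} apply equally to a Maxwellian gas of particles of mass $m\ll M$. Suppose that the gas is at rest on average relative to the relic, and that its velocity dispersion per axis falls as $\sigma\propto1/a$. If it carries a fraction $\Omega_g$ of a matter dominated universe, Appendix~\ref{app:gas} gives
\begin{equation}\label{eq:nugas}
\nu=\sqrt{\frac{8}{3\pi}}\Big(1-\sqrt{\frac{a_i}{a}}\Big)^2\,\Omega_g\ell_g\,\frac{GMm}{\sigma},
\end{equation}
where $\sigma$ is evaluated at the final time and $\ell_g$ is the Coulomb logarithm of the gas. This grows in proportion to $a$, whereas the photon contribution saturates.

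As an estimate for our universe, take baryons between $1+z=1000$ and $30$, with $\Omega_g=0.15$, $m=m_p$, $\ell_g=48$ and a final $\sigma=0.8$~km/s. This $\sigma$ is an isotropic stand-in for thermal motion together with the streaming of baryons past dark matter \cite{TH}, so the numbers that follow are indicative. We find $\nu\approx6\times10^{-6}M/{\rm kg}$. The best state stays 99\% pure over this interval below about $300$~kg. At $10^5$~kg, where $GMm/\sigma\approx0.13$ and $\varepsilon\lesssim5\times10^{-3}$, we have $\Pur_{\max}\approx0.1$. Baryons are thus far more restrictive than photons.

\textit{Observable Consequences} --- Reference~\cite{NIVW} proposed three signatures of quantum gravity, based on interference, bound states and entanglement. The solution above constrains each of them.

\textit{Interference} --- The coherence between positions a comoving distance $d$ apart obeys
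\begin{equation}\label{eq:coh}
\big|\tr\rho(t)\,\ee^{\ii\bv P\cdot\bv d}\big|\le\ee^{-A_0d^2/2}+2\varepsilon
\end{equation}
for every initial state (Appendix~\ref{app:proof}). For heavy particles the coherence length is therefore at most of order $A_0^{-1/2}\propto1/M$. It has no floor at the photon wavelength, contrary to the suggestion in Ref.~\cite{NIVW}. By Eq.~\eqref{eq:numbers} it is $15$~nm at $10^7$~kg, while $T_i^{-1}=760$~nm. Lensing by a heavy relic cannot show interference between branches that are much farther apart than this.

\textit{Bound States} --- The internal state of a bound pair is much better protected, because soft kicks move both constituents together. Take two masses $M$ with separation $\bv r$ and level spacings far below $T$. The jump operator is now $\ee^{\ii\bv q\cdot\bv x_1}+\ee^{\ii\bv q\cdot\bv x_2}$. After tracing out the center of mass, it becomes the Hermitian operator $2\cos(\bv q\cdot\bv r/2)$. A constant shift and a change of sign leave the dissipator unchanged, so we may use $B=2-2\cos(\bv q\cdot\bv r/2)$, with $0\le B\le q^2r^2/4$.

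For an energy eigenstate $|n\ra$, the gain term $\la n|B\rho B|n\ra$ is nonnegative and the loss term is at most $\|B^2|n\ra\|$. Equation~\eqref{eq:R4} then bounds the probability of leaving $|n\ra$ by
\begin{equation}
\frac{64\pi^5}{63}\,G^2M^2\la r^8\ra_n^{1/2}\int T^7\dd t,
\end{equation}
independently of $L$. For the ground state of two $10^{11}$~GeV particles after recombination, this is below $10^{-57}$.

\textit{Entanglement} --- Let the particle be entangled with any system that does not couple to the same bath modes. If $\nu\ge1$, the final joint state lies within Hilbert--Schmidt distance $2\varepsilon$ of a separable state (Appendix~\ref{app:proof}). Its fidelity with any pure state therefore exceeds the separable maximum by at most $2\varepsilon$. In the radiation era the condition $\nu\ge1$ reads $T_i\ge\pi T_H/2f\ell$.

\textit{Conclusion and Discussions} --- We have found the range of purities that gravitational scattering allows for a primordial particle. Its lower end is set by the number of kicks and its upper end by the phase-space area that they cover. For photons, the upper end is a function of $f\ell\,T_i/T_H$, and the single limit of $10^7$~kg is replaced by the two thresholds \eqref{eq:masses}.

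The upper bounds remain valid when other sources of kicks are added. The statements that a state survives refer only to the specified bath, on scales below $L$, in a homogeneous universe. Anisotropic streaming, tidal fields in halos and encounters among the relics themselves remain to be included.

\appendix

\section{Kick Rate in a Photon Bath}\label{app:rates}

\textit{Coupling} --- The metric $\dd s^2=-(1+2\phi)\dd t^2+(1-2\phi)\dd\bv r^2$ acts on light as a medium whose permittivity and permeability are both $1-2\phi$. To first order the electromagnetic Hamiltonian is $\int(1+2\phi)\hat\varrho\,\dd^3r$, which gives Eq.~\eqref{eq:Hint}.

To interpret $L$, attach the origin to a freely falling cloud with normalized profile $\ee^{-r/L}/4\pi L^2r$. Subtracting the acceleration of the cloud multiplies each Fourier mode of the force near the origin by $1-(1+q^2L^2)^{-1}$. This turns $q^{-2}$ into $(q^2+L^{-2})^{-1}$. The role of free fall as an infrared cutoff was identified in Ref.~\cite{KCT}.

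\textit{Rate} --- The golden rule gives
\begin{equation}\label{eq:golden}
\Gamma(q)=\frac{q^2}{2\pi^2}\Big(\frac{8\pi GM}{q^2+L^{-2}}\Big)^2S(q),
\end{equation}
where $S(q)$ is the connected correlator of $\hat\varrho$ at wave number $q$ and zero frequency. Terms that create or destroy photon pairs carry nonzero energy and drop out. The remaining terms preserve helicity. They have matrix elements of modulus $\sqrt{pp'}\cos^2(\theta/2)$, where $\theta$ is the scattering angle. Summing over the two helicities,
\begin{align}
S(q)=2\!\int\!\frac{\dd^3p}{(2\pi)^3}\,&p^2\cos^4\frac\theta2\;n_p(1+n_p)\nonumber\\
&\times2\pi\,\delta(|\bv p+\bv q|-p).
\end{align}
On the support of the delta function, $\cos^2(\theta/2)=1-q^2/4p^2$. Its angular integral is $2\pi/q$ for $p>q/2$ and zero otherwise. Hence $S=J/\pi q$, which proves Eq.~\eqref{eq:Gamma}. For $L\to\infty$ this corresponds to the known cross section $\dd\sigma/\dd\Omega=G^2M^2\cot^4(\theta/2)$ \cite{Peters}.

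\textit{Moments} --- We use
\begin{equation}
\int_0^\infty\dd p\,p^jn_p(1+n_p)=j!\,\zeta(j)\,T^{j+1},
\end{equation}
so that $J(0)=4\pi^2\varrho T$. We drop relative corrections of order $\ln(LT)/(LT)^2$. The total rate is dominated by $q\sim1/L$, which gives Eq.~\eqref{eq:total}. For the second moment we integrate over $q$ first:
\begin{equation}
\int_0^{2p}\frac{q^3(1-q^2/4p^2)^2}{(q^2+L^{-2})^2}\,\dd q=\ln(2pL)-\frac54.
\end{equation}
The average of $\ln(p/T)$ with weight $p^4n_p(1+n_p)$ is $\psi(5)+\zeta'(4)/\zeta(4)=1.442$, where $\psi$ is the digamma function. This gives Eq.~\eqref{eq:D} and the constant in $\ell$. For the fourth moment, dropping $L^{-2}$ from the denominator gives
\begin{equation}\label{eq:R4}
\int q^4\Gamma\,\dd q\le\frac{1024\pi^5}{63}G^2M^2T^7=\frac{40\pi^2T^2}{21\ell}\,3D.
\end{equation}
Since $T\propto1/a$ and $L\propto a$, the distribution of the comoving kick $aq$ is constant in time, and $a^2D\propto a^{-3}$.

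\section{Bounds on the Purity}\label{app:proof}

\textit{Exact solution} --- We use the characteristic function, as is usual for translation-covariant master equations \cite{VH}. Remove the free evolution $\exp(-\ii\tau\bv P^2/2)$, which does not affect the purity. For $\xi=(\bv k,\bv y)$ define $\chi(\xi)=\tr\rho\,\ee^{\ii(\bv k\cdot\bv X+\bv y\cdot\bv P)}$. The jump operator becomes $\ee^{\ii a\bv q\cdot(\bv X+\tau\bv P)}$, and a jump multiplies $\chi$ by $\ee^{\ii a\bv q\cdot(\bv y-\tau\bv k)}$. Averaging over directions and integrating in time, we find $\chi=\chi_i\,\ee^{-E}$, where $\chi_i$ is the initial value and
\begin{equation}\label{eq:E}
E(\xi)=\int\dd\mu\,(1-\sinc x),\quad x=aq\,|\bv y-\tau\bv k|.
\end{equation}
Here $\dd\mu=\Gamma(q)\,\dd q\,\dd t'$ and $\sinc x=\sin x/x$. By Plancherel's identity,
\begin{equation}\label{eq:pur}
\tr\rho(t)^2=\int\frac{\dd^6\xi}{(2\pi)^3}|\chi_i|^2\ee^{-2E},\quad
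\int\frac{\dd^6\xi}{(2\pi)^3}|\chi_i|^2\le1.
\end{equation}
Additional kicks increase $E$, so they cannot raise the purity.

\textit{The worst state} --- The final state is an average of displaced copies of the initial one over a Poisson process of kicks. Its purity is the mean squared overlap of the copies produced by two independent histories. With probability $\ee^{-2\N}$ neither history has a kick, and the overlap is one. Thus $\Pur_{\min}\ge\ee^{-2\N}$.

For a real Gaussian of variance $x_0^2$, the squared overlap is at most $\exp(-x_0^2|\Delta\bv P|^2)$, where $\Delta\bv P$ is the difference of the two total kicks. The kicks have a density, so $\Delta\bv P\neq0$ almost surely unless both histories are empty. Letting $x_0\to\infty$ and using dominated convergence proves Eq.~\eqref{eq:min}.

\textit{Comparison with Gaussian noise} --- Define
\begin{align}
Q(\xi)&=\int\dd\mu\,\frac{x^2}{6}=\frac12\big(A_0y^2-2A_1\bv y\cdot\bv k+A_2k^2\big),\nonumber\\
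\varepsilon&=\sup_{\xi\neq0}\frac{1}{18\,Q^2}\int\dd\mu\,x^4.\label{eq:eps}
\end{align}
The ratio in the second line is unchanged when $\xi$ is rescaled, which is why the comparison holds for arbitrarily wide states. We start from
\begin{equation}
\frac{x^2}{6+2x^2}\le1-\sinc x\le\frac{x^2}{6}.
\end{equation}
The right inequality is standard. The left one holds for $x\ge2$ because $\sinc x\le1/2$ there. For $x\le2$ it follows from $\sinc x\le1-x^2/6+x^4/120$ and $(1-x^2/20)(1+x^2/3)\ge1$. The Cauchy--Schwarz inequality now gives
\begin{equation}
Q^2\le\int\!\frac{x^2\dd\mu}{6+2x^2}\int\!\frac{x^2(6+2x^2)\dd\mu}{36}\le E\,(Q+\varepsilon Q^2).
\end{equation}
Hence $Q_-\le E\le Q$, where $Q_-=Q/(1+\varepsilon Q)$.

Let $j=1$ or $2$. If $\varepsilon Q_-\le1/2$, then $Q-Q_-=\varepsilon Q_-^2/(1-\varepsilon Q_-)\le2\varepsilon Q_-^2$, and
\begin{equation}
\ee^{-jQ_-}-\ee^{-jQ}\le2j\varepsilon Q_-^2\ee^{-jQ_-}\le\frac{8\varepsilon}{j\ee^2}.
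\end{equation}
Otherwise $\ee^{-jQ_-}\le\ee^{-j/2\varepsilon}\le2\varepsilon/j\ee$. In both cases
\begin{equation}\label{eq:unif}
0\le\ee^{-jE}-\ee^{-jQ}\le2\varepsilon/j\qquad\text{for all }\xi.
\end{equation}
Let $\Pur_G$ be the first integral in Eq.~\eqref{eq:pur} with $E$ replaced by $Q$. Taking $j=2$, every initial state satisfies
\begin{equation}\label{eq:compare}
\Pur_G\le\tr\rho(t)^2\le\Pur_G+\varepsilon.
\end{equation}
Inserting $|\chi_i|^2=\exp(-x_0^2k^2-y^2/4x_0^2)$ gives Eq.~\eqref{eq:gauss}. Taking $j=1$ at $\bv k=0$, with $|\chi_i|\le1$, gives Eq.~\eqref{eq:coh}.

\textit{The best state} --- Let $\bar\tau=A_1/A_0$ and $s$ be the mean and standard deviation of $\tau$ under the weight $a^2D\,\dd t'/A_0$. Then $\nu=A_0s$. Introduce the canonical variables
\begin{equation}
\bv R=\big((\bv X+\bar\tau\bv P)/\sqrt s,\ \sqrt s\,\bv P\big).
\end{equation}
The dual variable is $\xi'=(\sqrt s\,\bv k,(\bv y-\bar\tau\bv k)/\sqrt s)$. The change has unit Jacobian and gives $Q=\nu|\xi'|^2/2$.

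We maximize $\Pur_G$ by the two-copy argument of Ref.~\cite{GLMSY}. With $\bv R_-=(\bv R_1-\bv R_2)/\sqrt2$, we have $\Pur_G=\tr[(\rho_i\otimes\rho_i)\Theta]$, where
\begin{equation}
\Theta=\int\frac{\dd^6\xi'}{(2\pi)^3}\,\ee^{-\nu|\xi'|^2}\ee^{\ii\sqrt2\,\xi'\cdot\bv R_-}.
\end{equation}
This operator factorizes over the three axes. Each factor is invariant under phase-space rotations and is therefore diagonal in the number basis. In terms of the Laguerre polynomials $L_n$, its eigenvalues are
\begin{equation}
\frac12\int_0^\infty\dd v\,\ee^{-(\nu+1/2)v}L_n(v)=\frac{(2\nu-1)^n}{(2\nu+1)^{n+1}}.
\end{equation}
The largest in modulus has $n=0$. Thus $\Pur_G\le(1+2\nu)^{-3}$, with equality when $\rho_i$ is the vacuum of $\bv R$. Together with Eq.~\eqref{eq:compare} and $1-(1+2\nu)^{-3}\le6\nu$, this proves Eq.~\eqref{eq:max}. The optimal state has initial variance $s/2+\bar\tau^2/2s$ per axis.

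\textit{Size of the error} --- In all our applications the distribution of $aq$ is constant in time. Writing $\mu_n=\int\dd\mu\,(aq)^n$, so that $\mu_2=3A_0$, we then have
\begin{equation}\label{eq:epsk}
\varepsilon=2\kappa\,\frac{\mu_4}{\mu_2^2},\qquad
\kappa=\sup_{\bv b,\bv c}\frac{\la|\bv c-Z\bv b|^4\ra}{(b^2+c^2)^2},
\end{equation}
where $Z=(\tau-\bar\tau)/s$ is averaged with the weight above. If $|Z|\le Z_0$, then $|\bv c-Z\bv b|^2\le(1+Z_0^2)(b^2+c^2)$, so $\kappa\le1+Z_0^2$.

If $\tau$ is exponentially distributed, then $\la Z^3\ra=2$ and $\la Z^4\ra=9$. The numerator is at most $c^4+6c^2b^2+8cb^3+9b^4$. Subtracting this from $11(b^2+c^2)^2$ leaves $10c^4+b^2(4c-b)^2+b^4\ge0$, so $\kappa\le11$.

\textit{Separability} --- Measuring in the coherent states of $\bv R$ and preparing the state found multiplies $\chi$ by $\ee^{-|\xi'|^2/2}$. For $\nu\ge1$, the Gaussian channel $\chi\mapsto\chi\,\ee^{-Q}$ is this operation followed by a random displacement. Its output is therefore separable from any partner, as is known \cite{Holevo}. Plancherel's identity also holds when $\chi_i$ is an operator on the partner system. Equation~\eqref{eq:unif} with $j=1$ then bounds the Hilbert--Schmidt distance between the true and Gaussian outputs by $2\varepsilon$.

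\section{Photons in an Expanding Universe}\label{app:cosmo}

\textit{Radiation} --- Set $a_i=1$ and $w=\ln a$. Since $H=H_i/a^2$,
\begin{equation}
\tau=\frac{w}{MH_i},\qquad a^2D\,\dd t=\frac{D_i}{H_i}\ee^{-w}\dd w.
\end{equation}
As $t\to\infty$, we get $A_0=D_i/H_i$ and $\bar\tau=s=1/MH_i$. Using $H^2=8\pi G\varrho/3f$,
\begin{equation}
\nu=\frac{D_i}{MH_i^2}=16f\ell\,GMT_i.
\end{equation}
Equations~\eqref{eq:R4} and \eqref{eq:epsk}, with $\kappa\le11$ and $\mu_2=3\nu MH_i$, give
\begin{equation}
\varepsilon\le\frac{138\,T_i^2}{\ell\nu MH_i}\le\frac{950}{\nu^2}\frac{T_i}{M_P}.
\end{equation}
In the last step we eliminated $M$ in favor of $\nu$ and used $H_i=(8\pi^3/45f)^{1/2}T_i^2/M_P$ with $f\le1$. Finally, $\min(\varepsilon,6\nu)\le(36\nu^2\varepsilon)^{1/3}\le33(T_i/M_P)^{1/3}$, which proves Eq.~\eqref{eq:law}.

\textit{Radiation and matter} --- The value of $\nu$ does not depend on the normalization of $a$, so set $a_{\rm eq}=1$. Then $H^2=H_r^2(1+a)/a^4$, with $H_r^2=8\pi G\varrho_{\rm eq}/3f$. The substitution $\sinh(w/2)=a^{-1/2}$ gives
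\begin{equation}
\dd\tau=\frac{|\dd w|}{MH_r},\qquad
a^2D\,\dd t=\frac{D_{\rm eq}}{H_r}\sinh^2\frac w2\,|\dd w|.
\end{equation}
Letting $t\to\infty$ and using $T_{\rm eq}=a_iT_i$ yields Eq.~\eqref{eq:nuF}, with
\begin{equation}\label{eq:F}
F(\alpha)=\alpha\sqrt{I_0I_2-I_1^2},\quad I_n=\int_0^Uw^n\sinh^2\frac w2\,\dd w,
\end{equation}
where $\sinh(U/2)=\alpha^{-1/2}$.

For $\alpha=3.1$ we have $U=1.0823$ and $(I_0,I_1,I_2)=(0.11202,0.09151,0.07960)$. These give $F=0.072$ and $\kappa\le17$, and $A_0=0.70\,D_i/H_i$ in the normalization $a_i=1$. Redshifts below one contribute less than $10^{-3}$ of $I_0$, so dark energy may be ignored.

\section{Decoherence due to a Nonrelativistic Gas}\label{app:gas}

A slow gas couples to $\phi$ through its mass density $\varrho_g$, without the factor $2$ in Eq.~\eqref{eq:Hint}. Averaging over Maxwellian velocities,
\begin{align}
S(q)&=m\varrho_g\big\la2\pi\delta(\bv q\cdot\bv v+q^2/2m)\big\ra\nonumber\\
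&=\frac{\sqrt{2\pi}\,m\varrho_g}{q\sigma}\,\ee^{-q^2/8m^2\sigma^2}.
\end{align}
We assume $GMm\ll\sigma$ and $1/m\sigma\ll L\ll\sigma/H$, with $L$ below the mean free path. Equation~\eqref{eq:golden}, with $8\pi$ replaced by $4\pi$, gives
\begin{align}
D&=\frac{8\sqrt{2\pi}}{3}\frac{G^2M^2m\varrho_g}{\sigma}\,\ell_g,\nonumber\\
\ell_g&=\ln(\sqrt8\,m\sigma L)-\frac{1+\gamma_E}{2},
\end{align}
and $\int q^4\Gamma\,\dd q\le3D\cdot4m^2\sigma^2/\ell_g$. This $D$ is the classical diffusion coefficient of stellar dynamics \cite{BT}, with the de Broglie wavelength as the short-distance cutoff.

For $\sigma\propto1/a$ and $L\propto a$, the quantities $\ell_g$, $a^2D$ and the distribution of $aq$ are all constant. Set $a=1$ at the final time $t=2/3H$, and write $a(t')=v^2$ with $v\in[r,1]$ and $r=\sqrt{a_i}$. Then $\dd t'=3tv^2\dd v$ and $\tau={\rm const}-3t/Mv$. The zeroth, first and second moments of $1/v$ under $3v^2\dd v$ are $1-r^3$, $\frac32(1-r^2)$ and $3(1-r)$. They satisfy
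\begin{equation}
3(1-r^3)(1-r)-\tfrac94(1-r^2)^2=\tfrac34(1-r)^4.
\end{equation}
Hence $\nu=(2/\sqrt3)(1-r)^2D/MH^2$. Substituting $H^2=8\pi G\varrho_g/3\Omega_g$ gives Eq.~\eqref{eq:nugas}.

In the example in the text, $r=0.173$, and $\ell_g=48$ corresponds to $L=10^9$~m at $1+z=1000$. There $Z_0=7.2$, so $\kappa\le54$. With $H=1.3\times10^{-31}$~eV at the final time, Eq.~\eqref{eq:epsk} gives the quoted bound on $\varepsilon$.

\end{document}
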